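\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ch}{\mathit{ch}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\s}{\sigma}

\begin{document}

\title{Maximal tori determine the Weyl group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garge proved that, over a finite field, a number field or a non-archimedean local field, the isomorphism classes of the maximal tori of a split semisimple group determine its Weyl group, factor by factor. We give a shorter proof. The simple factors are separated by maximizing one multiplicative function of the characteristic polynomial. The tori that are needed come from Lang's theorem over finite fields, and from Hilbert's Theorem 90 over all other fields.
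\end{abstract}

\maketitle

\section{Introduction.}

How much of a split semisimple group can be recovered from the list of its maximal tori? The answer is the first main theorem of Garge's thesis \cite[Theorem 1]{Ga1}, also published in \cite{Ga2}. We prove it in the general form indicated in the notes to Chapter III of \cite{Ga1}. A \emph{simple Weyl group} is the Weyl group of an irreducible root system. We regard it as a reflection group, so the types $B_n$ and $C_n$ are identified and no others are.

\begin{thm}[Garge]\label{thm:main}
Let $k$ be a field having a cyclic extension of every degree, and let $H_1$, $H_2$ be split, connected, semisimple $k$-groups. Assume that each maximal $k$-torus of either group is $k$-isomorphic, or merely $k$-isogenous, to a maximal $k$-torus of the other. Then every simple Weyl group occurs equally often among the simple factors of $W(H_1)$ and of $W(H_2)$. In particular, $W(H_1)\cong W(H_2)$.
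\end{thm}

\begin{cor}[{\cite[Theorem 2]{Ga1}}]\label{cor:adjoint}
If moreover $H_1$ and $H_2$ are adjoint, then they are $k$-isomorphic after exchanging the types $B_n$ and $C_n$ in some of the simple factors.
\end{cor}

The condition on $k$ holds for finite fields, and for non-archimedean local fields of any characteristic (take unramified extensions). It also holds for number fields (take subfields of cyclotomic extensions) and for global function fields (extend the constants).

We recall the earlier proofs. Write $\ch(W)$ for the set of characteristic polynomials of the elements of a Weyl group $W$ in its reflection representation. There are two things to show: that the tori determine $\ch(W)$, and that $\ch(W)$ determines $W$.

For the first, Garge combines Tits' lift of the Weyl group, the vanishing theorems of Lang, Kneser and Bruhat--Tits, and weak approximation for the variety of tori. One may instead use the theorem of Gille \cite{Gi} and Raghunathan \cite{Ra}, which rests on Steinberg's cross-section \cite{St}.

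For the second, Garge carries out a long case analysis inside an induction on the rank. He points out in \cite{Ga2} that the theorem over finite fields is implicit in the work of Larsen and Pink \cite{LP}; see \cite[Remark 2.3.6]{HZ} for the computations on which their argument depends. The shortest earlier argument we know is due to Springer and is recorded in \cite[\S 15]{Ga1}. It recovers the degrees of $W$ and splits off the product of all factors with the largest Coxeter number. It then identifies this product from its degrees by going through the types, and applies induction to the rest.

The present proof keeps the two steps, and it keeps Springer's idea of using Coxeter elements. The new point is to isolate a single simple type at once. We weigh each characteristic polynomial so that it gains a factor $s$ for each root equal to $e^{2\pi i/h}$, and loses a factor for each root different from $1$. For suitable $h$ and $s$, a Coxeter element outweighs the identity in exactly one of the types under comparison. Thus we need neither an induction nor any analysis of the degrees of reducible groups. The classification is used only to say that a \emph{simple} Weyl group is determined by the characteristic polynomial of its Coxeter element.

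In the first step we follow the strategy of Gille and Raghunathan, which is to find a rational element in a Galois-stable conjugacy class. A rank one identity and Hilbert's Theorem 90 take the place of the cross-section.

The tori are constructed in \S\ref{sec:tori}. In \S\ref{sec:cox} we prove two classical lemmas on Coxeter elements. The weighing argument is in \S\ref{sec:weyl}, and \S\ref{sec:main} concludes. Apart from Lang's theorem, we quote only textbook facts on split groups, tori and reflection groups.

\section{Galois action on maximal tori.}\label{sec:tori}

In this section $k$ is any field, $k_s$ is a separable closure and $\Gamma=\operatorname{Gal}(k_s/k)$. Elements of algebraic groups are always $k_s$-points. Let $H$ be a split adjoint semisimple $k$-group, $T_0$ a split maximal torus, $N$ its normalizer and $W=N/T_0$.

Maximal $k$-tori split over $k_s$ and become conjugate there. So they are the tori $T=gT_0g^{-1}$, $g\in H$, that are $\Gamma$-stable, that is, those for which $g^{-1}\s(g)\in N$ for all $\s\in\Gamma$. Let $\rho(\s)$ be the image of $g^{-1}\s(g)$ in $W$. For $\chi\in X^*(T_0)$ we have
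$$\s\big(\chi\circ\operatorname{Int}(g)^{-1}\big)=\chi\circ\operatorname{Int}(\s(g))^{-1}=(\rho(\s)\chi)\circ\operatorname{Int}(g)^{-1}.$$
Hence the $\Gamma$-module $X^*(T)$ is isomorphic to $X^*(T_0)$ with $\Gamma$ acting through the continuous homomorphism $\rho:\Gamma\to W$. We say that $T$ has \emph{type} $\rho$. Our aim is to show that all types occur.

We use the standard structure of a split group \cite[Chapters 8 and 16]{Sp2}. Let $B=T_0U$ and $B^-$ be opposite Borel subgroups with $B\cap B^-=T_0$, and let $\alpha_1,\dots,\alpha_n$ be the simple roots. The root subgroups of $\alpha_i$ and $-\alpha_i$ have parametrizations $x_i$ and $y_i$, defined over $k$, with the following properties:
\begin{itemize}
\item $tx_i(a)t^{-1}=x_i(\alpha_i(t)a)$ for $t\in T_0$;
\item $x_i(1)y_i(-1)x_i(1)$ lies in $N$ and represents the simple reflection $s_i$;
\item the images of $y_i$ and $x_j$ commute if $i\neq j$.
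\end{itemize}
As $H$ is adjoint, $(\alpha_1,\dots,\alpha_n):T_0\to\Gm^n$ is an isomorphism.

Call $t\in T_0$ \emph{strongly regular} if $\alpha(t)\ne1$ for every root $\alpha$ and $w(t)\neq t$ for every $w\neq1$ in $W$. Such elements form a nonempty $W$-stable open set, and they have two familiar properties. First, the centralizer of $t$ is $T_0$, by uniqueness in the Bruhat decomposition. Second, each element of $tU$ is of the form $utu^{-1}$ with $u\in U$. To see this, remove its root coordinates by conjugation in order of increasing height, which only requires division by the numbers $\alpha(t)^{-1}-1$. Put
$$b(t)=t\,x_1(1)\cdots x_n(1).$$

\begin{lem}\label{lem:conj}
Let $t\in T_0$ be strongly regular and let $w\in W$. There is a unique $a\in B^-$ such that $b(w(t))=a^{-1}b(t)a$.
\end{lem}

\begin{proof}
The torus $T_0$ acts simply transitively, by conjugation, on
$$C(t)=\{t\,x_1(a_1)\cdots x_n(a_n):a_1,\dots,a_n\in k_s^\times\}.$$
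The $s_i$ generate $W$. For the existence of $a$, it is therefore enough to conjugate one element of $C(t)$ into $C(s_i(t))$ by an element of $B^-$. Put $x=x_i(1)$ and $y=y_i(-1)$, and let
$$p=x_1(1)\cdots x_{i-1}(1),\qquad q=x_{i+1}(1)\cdots x_n(1).$$
Since $y$ commutes with $p$ and $q$, and $yx=x^{-1}(xyx)$, we have
\begin{equation}\label{eq:rankone}
y\,\big(p\,x\,t\,x^{-1}q\big)\,y^{-1}=p\,x^{-1}s_i(t)\,x\,q .
\end{equation}
Move $t$ and $s_i(t)$ to the left. The element in parentheses has $i$-th coordinate $\alpha_i(t)^{-1}-1$, and the right-hand side has $i$-th coordinate $1-\alpha_i(t)$. These and all the other coordinates are nonzero, so the two elements lie in $C(t)$ and $C(s_i(t))$ respectively.

For uniqueness, write $b(t)=utu^{-1}$ with $u\in U$. The centralizer of $b(t)$ is $uT_0u^{-1}\subset B$. An element of $B^-$ that centralizes $b(t)$ thus lies in $T_0$, and it is trivial because $T_0$ acts freely on $C(t)$.
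\end{proof}

The next result is the split case of the theorem of Gille and Raghunathan.

\begin{prop}\label{prop:type}
Every continuous homomorphism $\rho:\Gamma\to W$ is the type of a maximal $k$-torus of $H$.
\end{prop}

\begin{proof}
\textbf{Case 1: $k$ is finite.} Let $F$ be the Frobenius. Lang's theorem \cite{La} says that $g\mapsto g^{-1}F(g)$ maps $H$ onto $H$. Choose $g$ so that $g^{-1}F(g)\in N$ represents $\rho(F)$. As $F$ generates $\Gamma$ topologically, $gT_0g^{-1}$ is a $k$-torus of type $\rho$.

\smallskip
\noindent\textbf{Case 2: $k$ is infinite.} The rule $\s*t=\rho(\s)(\s(t))$ is the Galois action of a twisted $k$-form of the torus $T_0$. The rational points of a torus over an infinite field are Zariski dense \cite[18.3]{Bo}. So there is a strongly regular $t\in T_0$ with
$$\s(t)=\rho(\s)^{-1}(t)\qquad\text{for all }\s\in\Gamma .$$
Now $\s(b(t))=b(\s(t))$. By Lemma \ref{lem:conj}, this equals $a_\s^{-1}b(t)a_\s$ for a unique $a_\s\in B^-$. Uniqueness shows that $a_\s$ depends only on $\rho(\s)$ and that $a_{\s\tau}=a_\s\,\s(a_\tau)$.

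The group $B^-$ is a successive extension of copies of $\Gm$ and $\Ga$. Hilbert's Theorem 90, in its multiplicative and additive forms, therefore gives $a\in B^-$ with $a_\s=a^{-1}\s(a)$ for all $\s$. Then $a\,b(t)\,a^{-1}$ is fixed by $\Gamma$.

This element is conjugate to $t$; write it as $gtg^{-1}$. Its invariance says that $g^{-1}\s(g)$ conjugates $\s(t)$ to $t$. Any representative of $\rho(\s)$ in $N$ does the same, and the centralizer of $t$ is $T_0$. Hence $g^{-1}\s(g)$ lies in $N$ and represents $\rho(\s)$. Thus $gT_0g^{-1}$ is a $k$-torus of type $\rho$.
\end{proof}

\section{Coxeter elements and characteristic polynomials.}\label{sec:cox}

Put $\zeta_d=e^{2\pi i/d}$. Let $R$ be a simple Weyl group of rank $n$, acting on its complexified reflection representation $V$. Let $c$ be a Coxeter element, that is, a product of all the simple reflections. We denote its order by $h=h_R$ and its characteristic polynomial by $f_R$. We quote two facts from \cite[Ch.~V, \S\S 3.3, 5.3, 6.2]{Bou}; see also \cite[3.16--3.19]{Hu}.
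\begin{enumerate}
\item[(a)] The $R$-invariant polynomial functions on $V$ are generated by homogeneous $p_1,\dots,p_n$ whose degrees satisfy $d_n=h$ and $2\le d_j<h$ for $j<n$.
\item[(b)] The number $1$ is not an eigenvalue of $c$, and $\zeta_h$ is a simple eigenvalue. An eigenvector $e$ of $c$ for $\zeta_h$ has trivial stabilizer in $R$.
\end{enumerate}

The following lemma is due to Kostant \cite{Ko} and Springer \cite{Sp1}. We include the usual proof.

\begin{lem}\label{lem:cox}
If $w\in R$ has the eigenvalue $\zeta_d$ with $d\geq h$, then $d=h$ and $w$ is conjugate to $c$.
\end{lem}

\begin{proof}
Let $wv=\zeta_dv$ with $v\ne0$. Then $p_j(v)=p_j(wv)=\zeta_d^{d_j}p_j(v)$, so $p_j(v)=0$ whenever $d_j<d$. The invariants of a finite group separate its orbits, so some $p_j(v)$ is nonzero. Therefore $d=h$, and $p_n$ is the only generator that does not vanish at $v$. The same is true at $e$. After rescaling $v$, all invariants agree at $v$ and $e$, so $v=ge$ for some $g\in R$. Now $c^{-1}g^{-1}wg$ fixes $e$, and hence is trivial.
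\end{proof}

\begin{lem}\label{lem:distinct}
Distinct simple Weyl groups $R$ have distinct polynomials $f_R$.
\end{lem}

\begin{proof}
The polynomial $f_R$ gives the rank $n$ and the order $h$ of $c$. The values of $h$ are as follows \cite[3.18]{Hu}.
$$\begin{array}{c|cccccccc}
R&A_n\ (n\ge1)&B_n\ (n\ge2)&D_n\ (n\ge4)&G_2&F_4&E_6&E_7&E_8\\ \hline
h&n+1&2n&2n-2&6&12&12&18&30
\end{array}$$
Only $B_6$ and $E_6$ have the same $n$ and $h$. Their polynomials are $x^6+1$ and $(x^2+x+1)(x^4-x^2+1)$.
\end{proof}

\section{Determining the simple factors.}\label{sec:weyl}

\begin{thm}\label{thm:weyl}
Let $W_1$ and $W_2$ be Weyl groups with $\ch(W_1)=\ch(W_2)$. Then they have the same simple factors, with the same multiplicities.
\end{thm}

\begin{proof}
Let $f$ be a real monic polynomial whose roots $\lambda$ lie on the unit circle. Let $m_h(f)$ be the multiplicity of $\zeta_h$ as a root of $f$, and put
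$$\|f\|=\frac{f(\pi)}{(\pi-1)^{\deg f}}=\prod_\lambda\frac{|\pi-\lambda|}{\pi-1}\ \geq\ 1 .$$
This is multiplicative in $f$, and it equals $1$ on the powers of $x-1$. As $\pi$ is transcendental, $\|f\|$ determines $f$ up to a power of $x-1$. Since $f_R(1)\neq0$, Lemma \ref{lem:distinct} shows that the numbers $\|f_R\|$ are pairwise distinct.

For an integer $h\geq2$, a real number $s>0$ and a Weyl group $W$, define
$$M(W)=\max_{f\in\ch(W)}\frac{s^{m_h(f)}}{\|f\|}.$$
The set $\ch(W\times W')$ consists of all products $ff'$ with $f\in\ch(W)$ and $f'\in\ch(W')$. Hence $M(W\times W')=M(W)M(W')$.

Let $R$ be simple with $h_R\le h$. A polynomial with $m_h(f)=0$ contributes at most $1$ to $M(R)$, and that of the identity contributes exactly $1$. By Lemma \ref{lem:cox} and (b), $\ch(R)$ contains a polynomial with $m_h(f)>0$ precisely when $h_R=h$. The only such polynomial is then $f_R$, and $m_h(f_R)=1$. Thus
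\begin{equation}\label{eq:M}
M(R)=\begin{cases}1&\text{if }h_R<h,\\[1mm] \max\big(1,\ s/\|f_R\|\big)&\text{if }h_R=h.\end{cases}
\end{equation}

Let $\delta_R$ be the multiplicity of $R$ in $W_1$ minus its multiplicity in $W_2$. Suppose that the finite set $S=\{R:\delta_R\neq0\}$ is not empty. Since $M(W_1)=M(W_2)$, we have
\begin{equation}\label{eq:prod}
\prod_{R\in S}M(R)^{\delta_R}=1
\end{equation}
for all $h$ and $s$. Take $h=\max_{R\in S}h_R$. The numbers $\|f_R\|$ with $R\in S$ and $h_R=h$ are distinct, so we can take $s$ larger than exactly one of them. By \eqref{eq:M}, exactly one $R\in S$ has $M(R)>1$, and all the others have $M(R)=1$. This contradicts \eqref{eq:prod}.
\end{proof}

\section{Main result.}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The central isogeny from $H_i$ to its adjoint group preserves the Weyl group. It also gives a bijection between the maximal $k$-tori of the two groups, under which corresponding tori are $k$-isogenous \cite[\S 22]{Bo}. So we may assume that both $H_i$ are adjoint.

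Let $w\in W(H_1)$. By the hypothesis on $k$, there is a continuous surjection $\rho:\Gamma\to\langle w\rangle$. Choose $\s\in\Gamma$ with $\rho(\s)=w$. By Proposition \ref{prop:type}, $H_1$ has a maximal $k$-torus $T_1$ of type $\rho$. Let $T_2$ be a maximal $k$-torus of $H_2$ that is $k$-isogenous to $T_1$, and let $\rho_2$ be a type of $T_2$. The $\Gamma$-modules $X^*(T_1)\otimes\mathbb{Q}$ and $X^*(T_2)\otimes\mathbb{Q}$ are isomorphic, so $w$ and $\rho_2(\s)\in W(H_2)$ have the same characteristic polynomial.

Thus $\ch(W(H_1))\subset\ch(W(H_2))$, and by symmetry the two sets are equal. Theorem \ref{thm:weyl} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adjoint}]
A split adjoint group is a direct product of split adjoint simple groups, each determined by its root system. An irreducible root system is determined by its simple Weyl group, apart from the pairs $B_n$, $C_n$.
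\end{proof}

\section*{Notes.}

1. The groups $W(B_3)\times W(B_3)$ and $W(D_4)\times W(G_2)$ show what is gained by isolating one type. All their factors have Coxeter number $6$, and both groups have the degrees $2,2,4,4,6,6$; this coincidence is listed in Chapter IV of \cite{Ga1}. Lemma 4 of \cite[\S 15]{Ga1} asserts that a product of simple Weyl groups with a common Coxeter number is determined by its degrees. It therefore fails for $h=6$, and the argument recorded there needs a supplement in that case. In \S\ref{sec:weyl} this pair is not exceptional. It is separated by $h=6$ and any $s$ strictly between $\|x^2-x+1\|$ and $\|x^3+1\|$.

2. Theorem \ref{thm:weyl} holds, with the same proof, for all finite real reflection groups. Facts (a) and (b) remain true. The additional types $H_3$, $H_4$ and $I_2(m)$, with $m=5$ or $m\ge7$, have $(n,h)=(3,10)$, $(4,30)$ and $(2,m)$, so Lemma \ref{lem:distinct} remains true as well.

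3. The device in \eqref{eq:rankone}, conjugation by a negative simple root subgroup in order to reflect the toral part of an element, is known from the theory of Miura opers. Compare the B\"acklund-type transformations of \cite[\S 7]{FKSZ}.

\end{document}
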